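\documentclass[12pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\vu{{\bf u}}
\newcommand\vv{{\bf v}}
\newcommand\vb{{\bf b}}
\newcommand\vh{{\bf h}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\M{\mathbb{M}}
\newcommand\Id{\mathbb{I}}
\newcommand\Lw{{L^2_{w_\gamma}}}
\newcommand\Proof{\noindent {\bf Proof : }}
\newcommand\Endproof{\hfill $\diamond$\medskip}

\begin{document}

\title{Capped weights and weak solutions for Navier--Stokes equations with initial data in weighted $L^2$ spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fern\'andez-Dalgo and Lemari\'e-Rieusset on global suitable weak solutions of the forced 3D Navier--Stokes equations with data in $L^2((1+|x|)^{-\gamma}dx)$, $0<\gamma\leq 2$. Capping the weight at a small height makes the data small and leaves the constants of the energy estimate unchanged. Leray's approximations are therefore bounded on every finite time interval, and one passage to the limit gives the solution. No local theory, rescaling or Muckenhoupt weights are needed.
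\end{abstract}

\section{Introduction.}

Leray \cite{Le34} constructed global weak solutions of the Navier--Stokes equations for data of finite energy. In 2019, Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL20} extended his theorem to the spaces
$$ \Lw=L^2(\R^3,w_\gamma\,dx),\qquad w_\gamma(x)=(1+|x|)^{-\gamma},\qquad 0<\gamma\leq 2. $$
They first prove a priori estimates and a stability theorem for rough solutions of an advection-diffusion problem, and deduce local existence. They then solve a sequence of rescaled problems, whose life spans tend to infinity in the original variables, and apply the stability theorem a second time.

The same authors gave a more direct proof in \cite{FL21}, without a force and for more general weights. That proof still goes through local solutions, and it assumes a dilation condition on the weight. Bradshaw, Kukavica and Tsai \cite{BKT22} reached a larger class of data, also without a force, by expanding the pressure locally on a family of dyadic cubes. More recent extensions concern other covers of $\R^3$, locally in time \cite{BKO25}, and weighted $L^p$ spaces \cite{LR25}.

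Our purpose is to give a simpler proof of the main theorem of \cite{FL20}:

\begin{theorem}\label{main}
Let $0<\gamma\leq 2$, let $\vu_0\in\Lw$ be divergence free and let $\F=(F_{i,j})\in L^2((0,+\infty),\Lw)$. The problem
$$ (NS)\quad\left\{\begin{array}{l}\partial_t\vu=\Delta\vu-(\vu\cdot\nabla)\vu-\nabla p+\nabla\cdot\F\\[3pt] \nabla\cdot\vu=0,\qquad \vu(0,\cdot)=\vu_0\end{array}\right. $$
has a weak solution on $(0,+\infty)\times\R^3$ with the following properties, where $T$ is any finite positive time:
\begin{itemize}
\item[(i)] $\vu\in L^\infty((0,T),\Lw)$ and $\nabla\vu\in L^2((0,T),\Lw)$;
\item[(ii)] $p=\sum_{i,j}R_iR_j(u_iu_j-F_{i,j})$, where $R_i=\partial_i/\sqrt{-\Delta}$, and
$$ \sum_{i,j}R_iR_j(u_iu_j)\in L^4((0,T),L^{6/5}_{w_{6\gamma/5}}),\qquad \sum_{i,j}R_iR_jF_{i,j}\in L^2((0,T),\Lw); $$
\item[(iii)] $t\mapsto\vu(t)\in\Lw$ is weakly continuous on $[0,+\infty)$ and strongly continuous at $0$;
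\item[(iv)] for some non-negative locally finite measure $\mu$ on $(0,+\infty)\times\R^3$,
$$ \partial_t\frac{|\vu|^2}2=\Delta\frac{|\vu|^2}2-|\nabla\vu|^2-\nabla\cdot\Big(\big(\frac{|\vu|^2}2+p\big)\vu\Big)+\vu\cdot(\nabla\cdot\F)-\mu; $$
\item[(v)] for every $t>0$,
\begin{equation}\label{control1}\begin{split}
\|\vu(t)\|_\Lw^2&+2\int_0^t\|\nabla\vu\|_\Lw^2\,ds\\
\leq\ &\|\vu_0\|_\Lw^2+\int_0^t\!\!\int\big((|\vu|^2+2p)\vu-\nabla|\vu|^2\big)\cdot\nabla w_\gamma\,dx\,ds\\
&-2\sum_{i,j}\int_0^t\!\!\int F_{i,j}\,(w_\gamma\,\partial_iu_j+u_j\,\partial_iw_\gamma)\,dx\,ds
\end{split}\end{equation}
and
\begin{equation}\label{control2}
\|\vu(t)\|_\Lw^2\leq\|\vu_0\|_\Lw^2+C_\gamma\int_0^t\big(\|\F\|_\Lw^2+\|\vu\|_\Lw^2+\|\vu\|_\Lw^6\big)\,ds.
\end{equation}
\end{itemize}
\end{theorem}

(In the statement in the arXiv version of \cite{FL20}, the last term of (\ref{control1}) is printed with $u_i\partial_jw_\gamma$. The indices above are those of the localized inequality proved there. The two forms agree for symmetric $\F$.)

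The idea is to keep the equation and its approximations fixed, and to change only the norm. For $0<\epsilon\leq1$, we define the \emph{capped weight}
$$ \psi_\epsilon=\min(\epsilon,\sqrt{w_\gamma}). $$
The norms $\|\psi_\epsilon f\|_2$ are all equivalent to $\|f\|_\Lw$, and $\|\psi_\epsilon f\|_2\to0$ as $\epsilon\to0$ for each $f\in\Lw$. So all data are small in one of these norms. The point is that capping costs nothing in the energy estimate.

To state this, fix a non-negative $\theta\in\mathcal D(\R^3)$ with integral $1$, supported in the unit ball, and put $\theta_n=n^3\theta(n\,\cdot)$ for $n\geq1$. Leray's mollified problem is
$$ (NS_n)\quad\left\{\begin{array}{l}\partial_t\vu_n=\Delta\vu_n-(\vb_n\cdot\nabla)\vu_n-\nabla p_n+\nabla\cdot\F_n,\qquad \vb_n=\theta_n*\vu_n\\[3pt] \nabla\cdot\vu_n=0,\qquad \vu_n(0,\cdot)=\vu_{0,n}.\end{array}\right. $$

\begin{theorem}\label{estimate}
For $0<\gamma\leq2$ there is a constant $K_\gamma$ with the following property. Let $\vu_n$ be Leray's solution of $(NS_n)$, where $\vu_{0,n}\in L^2$ is divergence free and $\F_n\in L^2((0,+\infty),L^2)$. If $\epsilon\in(0,1]$, $T>0$ and $A$ satisfy
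$$ \epsilon+\|\psi_\epsilon\vu_{0,n}\|_2^2+K_\gamma\int_0^T\|\psi_\epsilon\F_n\|_2^2\,ds\leq A\qquad\text{and}\qquad 10K_\gamma TA^2<1, $$
then, for $0\leq t\leq T$,
$$ \|\psi_\epsilon\vu_n(t)\|_2^2+\int_0^t\|\psi_\epsilon\nabla\vu_n\|_2^2\,ds\leq 2A. $$
\end{theorem}

Any given $T$ is reached by taking $\epsilon$ small, and Theorem \ref{main} follows by one extraction of a subsequence. The advection-diffusion theory, the stability theorem, the local solutions and the rescaling all disappear. So do the Muckenhoupt classes, the maximal function and the space-time Rellich lemma. Besides elementary functional analysis, we use three classical facts: the solvability of $(NS_n)$, Ladyzhenskaya's inequality, and Stein's power weight inequality for singular integrals \cite{St57}.

Much is borrowed. The weighted energy estimate, based on $|\nabla w_\gamma|\leq C w_\gamma^{3/2}$ and on weighted bounds for the Riesz transforms, is due to \cite{FL20}, as are the truncation of the data and the argument for continuity at $t=0$. The exponent $4/3$ that we use for the pressure is among those considered in \cite{FL21}. That smallness at large scales gives long life spans is the principle behind both \cite{FL20} and \cite{BKT22}. The closest precedent for the cap is in \cite{BKT22}, where all the small cubes are merged into a large one. Weights with an adjustable length scale were used in dimension two by Zelik \cite{Ze13}, and bounds for one family of approximations on all finite time intervals also appear in \cite{LR25}. Our contribution is to observe that the minimum with a constant inherits, in a few lines, every property of the weight that the estimate needs, and to build the proof on this.

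\section*{Notations.}

We fix $\gamma\in(0,2]$ and write $w=w_\gamma$. Constants denoted by $C$ or $C_\gamma$ depend on $\gamma$ alone; in particular they are independent of $\epsilon$ and $n$. We use the conventions $(\vb\otimes\vu)_{i,j}=b_iu_j$, $(\nabla\vu)_{i,j}=\partial_iu_j$, and
$$ (\nabla\cdot\F)_j=\sum_i\partial_iF_{i,j},\qquad(\F\vu)_i=\sum_jF_{i,j}u_j,\qquad\F:\nabla\vu=\sum_{i,j}F_{i,j}\partial_iu_j. $$
The product $\vu\cdot(\nabla\cdot\F)$ means $\nabla\cdot(\F\vu)-\F:\nabla\vu$, and $\Id$ is the identity matrix. We set $\Pi(\F)=\sum_{i,j}R_iR_jF_{i,j}$. Leray's projector is $(\mathbb P\vv)_i=v_i+\sum_jR_iR_jv_j$.

\section{The capped weights $\psi_\epsilon$.}

Let $\psi=\psi_\epsilon$, and note that $\psi_1=\sqrt w$. Since $\gamma\leq2$, the function $1/\psi=\max(1/\epsilon,(1+|x|)^{\gamma/2})$ is $1$-Lipschitz. Hence
\begin{equation}\label{psi}
\epsilon\sqrt w\leq\psi\leq\sqrt w\qquad\text{and}\qquad|\nabla\psi|\leq\psi^2\leq\epsilon\psi\quad\text{a.e.}
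\end{equation}
Ladyzhenskaya's inequality $\|g\|_4\leq C\|g\|_2^{1/4}\|\nabla g\|_2^{3/4}$, applied to $g=\psi f$, then gives
\begin{equation}\label{lady}
\|\psi f\|_4\leq C\|\psi f\|_2^{1/4}\big(\|\psi\nabla f\|_2+\epsilon\|\psi f\|_2\big)^{3/4}.
\end{equation}

\begin{lemma}[Riesz transforms]\label{riesz}
For $0<\epsilon\leq1$ and $q\in\{6/5,4/3\}$,
$$ \|\psi R_iR_jf\|_2\leq C\|\psi f\|_2\qquad\text{and}\qquad\|\psi^2R_iR_jf\|_q\leq C\|\psi^2f\|_q. $$
\end{lemma}

\Proof Let $S=R_iR_j$ and let $f$ be bounded with compact support. Stein's inequality \cite{St57} states in particular that
$$ \big\||x|^{-a}Sf\big\|_r\leq C_{a,r}\big\||x|^{-a}f\big\|_r\qquad\text{for }1<r<+\infty,\ 0\leq a<3/r. $$
Let $m=\min(\eta,|x|^{-a})$ with $\eta>0$. Write $f=f_1+f_2$, where $f_1=f$ on the set $\{m=\eta\}$ and $f_1=0$ elsewhere. Then
\begin{equation*}\begin{split}
\|mSf\|_r&\leq\eta\|Sf_1\|_r+\big\||x|^{-a}Sf_2\big\|_r\\
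&\leq C_{0,r}\,\eta\|f_1\|_r+C_{a,r}\big\||x|^{-a}f_2\big\|_r\leq(C_{0,r}+C_{a,r})\|mf\|_r,
\end{split}\end{equation*}
and the constant does not depend on $\eta$. Now $\psi\leq\min(\epsilon,|x|^{-\gamma/2})\leq2\psi$. So it suffices to take $(\eta,a,r)=(\epsilon,\gamma/2,2)$ and $(\eta,a,r)=(\epsilon^2,\gamma,q)$. In both cases $ar\leq8/3<3$.

The operator $S$ extends to the weighted spaces by density. The extensions agree with one another and with $S$ on $L^2$, because the truncations $f\,1_{\{|x|+|f|\leq k\}}$ converge to $f$ in each of these spaces that contains $f$.
\Endproof

\begin{lemma}[Mollifiers]\label{mollif}
For $0<\epsilon\leq1$ and $k\geq1$,
$$ \|\psi\,(\theta_k*f)\|_2\leq2\|\psi f\|_2\qquad\text{and}\qquad\|\psi\,(\theta_k*f-f)\|_2\leq\frac2k\|\psi\nabla f\|_2. $$
\end{lemma}

\Proof As $1/\psi$ is $1$-Lipschitz and at least $1$, we have $\psi(x)\leq2\psi(x-y)$ for $|y|\leq1$. Thus $\|\psi f(\cdot-y)\|_2\leq2\|\psi f\|_2$. Writing $f(x-y)-f(x)=-\int_0^1y\cdot\nabla f(x-\tau y)\,d\tau$, we get also $\|\psi\,(f(\cdot-y)-f)\|_2\leq2|y|\,\|\psi\nabla f\|_2$. Integrate these two bounds against $\theta_k(y)\,dy$.
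\Endproof

\section{A priori estimates for the mollified problem.}

\subsection{The energy balance.}

For data as in Theorem \ref{estimate}, the problem $(NS_n)$ has a solution
$$ \vu_n\in\mathcal C([0,+\infty),L^2)\cap L^2((0,+\infty),\dot H^1),\qquad p_n=\Pi(\vb_n\otimes\vu_n-\F_n). $$
This is Leray's classical result (\cite{Le34}; see also \cite[Chapter 12]{LR16}). Picard's iteration applies because $\|\theta_n*\vv\|_\infty\leq\|\theta_n\|_2\|\vv\|_2$, and the energy equality makes the solution global.

To a velocity $\vu$, a drift $\vb$ and a force $\F$, with pressure $p=\Pi(\vb\otimes\vu-\F)$, we associate the matrix
\begin{equation}\label{matrix}
\M=\vb\otimes\vu+2p\,\Id-2\nabla\vu-2\F,
\end{equation}
so that $\M\vu=|\vu|^2\vb+2p\vu-\nabla|\vu|^2-2\F\vu$. Let $\M_n$ be the matrix associated to $\vu_n$, $\vb_n$ and $\F_n$.

On a finite time interval, $\vb_n$ is bounded, $p_n\in L^2L^2$, $\vu_n\in L^2H^1$ and $\partial_t\vu_n\in L^2H^{-1}$. We may therefore test the equation against $2\phi\vu_n$, for any bounded Lipschitz function $\phi(t,x)$. Since $\vu_n$ and $\vb_n$ are divergence free, we obtain for every $t>0$
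\begin{equation}\label{balance}\begin{split}
\int|\vu_n(t)|^2&\phi(t)\,dx+2\int_0^t\!\!\int|\nabla\vu_n|^2\phi\,dx\,ds=\int|\vu_{0,n}|^2\phi(0)\,dx\\
&+\int_0^t\!\!\int\big(|\vu_n|^2\partial_t\phi+\M_n\vu_n\cdot\nabla\phi-2\phi\,\F_n:\nabla\vu_n\big)\,dx\,ds.
\end{split}\end{equation}

\subsection{Proof of Theorem \ref{estimate}.}

The right-hand side of (\ref{balance}) is controlled by an estimate at fixed time.

\begin{lemma}[Energy flux]\label{flux}
There is a constant $K_\gamma$ with the following property. Let $0<\epsilon\leq1$ and $\psi=\psi_\epsilon$. If $\vu$, $\nabla\vu$, $\vb$, $\F$ belong to $\Lw$ and $\|\psi\vb\|_2\leq2\|\psi\vu\|_2$, then
\begin{equation*}\begin{split}
\int\big(|\M\vu|\,|\nabla(\psi^2)|&+2\psi^2|\F|\,|\nabla\vu|\big)\,dx\\
&\leq\|\psi\nabla\vu\|_2^2+K_\gamma\big(\epsilon^2\|\psi\vu\|_2^2+\|\psi\vu\|_2^6+\|\psi\F\|_2^2\big).
\end{split}\end{equation*}
\end{lemma}

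\Proof Put $X=\|\psi\vu\|_2$, $D=\|\psi\nabla\vu\|_2$ and $Y=\|\psi\F\|_2$. Split $\M=\M'+\M''$, with
$$ \M'=\vb\otimes\vu+2\Pi(\vb\otimes\vu)\Id,\qquad\M''=-2\big(\nabla\vu+\F+\Pi(\F)\Id\big). $$
Lemma \ref{riesz} and H\"older's inequality give
$$ \|\psi^2\M'\|_{4/3}\leq C\|\psi\vb\|_2\|\psi\vu\|_4\leq CX\|\psi\vu\|_4,\qquad\|\psi\M''\|_2\leq C(D+Y). $$
By (\ref{psi}), $|\nabla(\psi^2)|\leq2\psi^3\leq2\epsilon\psi^2$. Using (\ref{lady}), we bound the integral by
\begin{equation*}\begin{split}
2\|\psi^2\M'\|_{4/3}\|\psi\vu\|_4&+2\epsilon\|\psi\M''\|_2X+2YD\\
&\leq C\big(X^{3/2}(D+\epsilon X)^{3/2}+\epsilon X(D+Y)+YD\big).
\end{split}\end{equation*}
By Young's inequality, this is at most $D^2+K_\gamma(\epsilon^2X^2+X^6+Y^2)$.
\Endproof

We now prove Theorem \ref{estimate}. The function $\alpha(t)=\|\psi\vu_n(t)\|_2^2$ is continuous, and $\alpha(0)\leq A$. Take $\phi=\psi^2$ in (\ref{balance}). Lemma \ref{flux} applies, thanks to Lemma \ref{mollif}. Since $\epsilon\leq A$, we find for $t\leq T$
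$$ \alpha(t)+\int_0^t\|\psi\nabla\vu_n\|_2^2\,ds\leq A+K_\gamma\int_0^t(A^2\alpha+\alpha^3)\,ds. $$
If $\alpha\leq2A$ on $[0,t]$, the right-hand side is at most $A+10K_\gamma TA^3<2A$. So $\alpha$ never reaches $2A$ on $[0,T]$, and the bound holds on the whole interval.
\Endproof

\section{Solutions of the Navier--Stokes problem.}

\subsection{Truncation of the data.}

Let $\vu_0$ and $\F$ be as in Theorem \ref{main}. We solve $(NS_n)$ with
$$ \vu_{0,n}=\mathbb P(1_{\{|x|<n\}}\vu_0)\in L^2,\qquad\F_n=1_{\{|x|<n\}}\F\in L^2((0,+\infty),L^2). $$
By dominated convergence, $\F_n\to\F$ in $L^2((0,+\infty),\Lw)$.

\begin{lemma}\label{data}
We have $\|\psi_\epsilon\vu_{0,n}\|_2^2\leq C\|\psi_\epsilon\vu_0\|_2^2$, and $\vu_{0,n}\to\vu_0$ in $\Lw$.
\end{lemma}

\Proof Lemma \ref{riesz} gives the bound, and shows that $\vu_{0,n}\to\mathbb P\vu_0$ in $\Lw$. The field $\vh=\vu_0-\mathbb P\vu_0$ is divergence free. It is also the limit of the curl-free fields $1_{\{|x|<n\}}\vu_0-\vu_{0,n}$. Hence it is harmonic. The mean value property on $B(x,r)$ and the Cauchy--Schwarz inequality give
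$$ |\vh(x)|\leq Cr^{-3/2}(1+|x|+r)^{\gamma/2}\|\vh\|_\Lw. $$
Letting $r\to+\infty$, we get $\vh=0$.
\Endproof

With the constant $C$ of Lemma \ref{data}, let
$$ A(\epsilon)=\epsilon+C\|\psi_\epsilon\vu_0\|_2^2+K_\gamma\int_0^{+\infty}\|\psi_\epsilon\F\|_2^2\,ds. $$
Since $\psi_\epsilon\leq\sqrt w$ and $\psi_\epsilon\leq\epsilon$, dominated convergence shows that $A(\epsilon)\to0$ as $\epsilon\to0$. Given $T$, we choose $\epsilon$ with $10K_\gamma TA(\epsilon)^2<1$. Theorem \ref{estimate} and (\ref{psi}) then give
\begin{equation}\label{bound}
\|\vu_n(t)\|_\Lw^2+\int_0^t\|\nabla\vu_n\|_\Lw^2\,ds\leq\frac{2A(\epsilon)}{\epsilon^2}\qquad\text{for all }n\geq1,\ t\leq T.
\end{equation}
The sequence $(\vu_n)$ does not depend on $\epsilon$, so it is bounded on every finite time interval. From now on, we use (\ref{lady}) and the lemmas only with $\epsilon=1$.

\subsection{Convergence of Leray's approximations.}

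Below, $T$ is any finite time, $B$ is any ball, and time norms are taken on $(0,T)$.

By (\ref{bound}), (\ref{lady}) and Lemma \ref{mollif}, $\sqrt w\,\vu_n$ is bounded in $L^{8/3}L^4\subset L^2L^4$ and $\sqrt w\,\vb_n$ is bounded in $L^\infty L^2$. Hence $w\,\vb_n\otimes\vu_n$ is bounded in $L^2L^{4/3}$. By Lemma \ref{riesz}, so is $w\,\Pi(\vb_n\otimes\vu_n)$, and $\Pi(\F_n)\to\Pi(\F)$ in $L^2\Lw$.

The equation then shows that $\frac d{dt}\int\vu_n\cdot\varphi\,dx$ is bounded in $L^2(0,T)$ for each test field $\varphi\in\mathcal D(\R^3)$. So the functions $t\mapsto\int\vu_n\cdot\varphi\,dx$ are bounded and equicontinuous on $[0,T]$. We apply Ascoli's theorem and a diagonal extraction, over integers $T$ and a countable set of test fields dense in $L^2(w^{-1}dx)$, the dual of $\Lw$. In view of (\ref{bound}), we obtain a subsequence, still indexed by $n$, and a weakly continuous map $\vu:[0,+\infty)\to\Lw$ such that
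\begin{equation}\label{weak}
\vu_n(t)\rightharpoonup\vu(t)\ \text{ in }\Lw\text{ for every }t\geq0,\qquad\nabla\vu_n\rightharpoonup\nabla\vu\ \text{ in }L^2\Lw.
\end{equation}
The field $\vu$ is divergence free and satisfies (i). By Lemma \ref{data}, $\vu(0)=\vu_0$.

For fixed $k$, (\ref{weak}) and (\ref{bound}) show that $\theta_k*\vu_n\to\theta_k*\vu$ pointwise and boundedly on $[0,T]\times B$. By Lemma \ref{mollif}, $\theta_k*\vu_n-\vu_n$ and $\theta_k*\vu-\vu$ are $O(1/k)$ in $L^2\Lw$, uniformly in $n$. Therefore $\vu_n\to\vu$ in $L^2L^2(B)$. Taking $k=n$, we see that $\vb_n\to\vu$ in that space too. As $\vu_n$ is bounded in $L^2H^1(B)\subset L^2L^6(B)$, interpolation yields
\begin{equation}\label{strong}
\vu_n\to\vu\quad\text{strongly in }L^2L^4(B).
\end{equation}

The products $\vb_n\otimes\vu_n$ converge to $\vu\otimes\vu$ in $L^1L^1(B)$ for every $B$. They are bounded in the reflexive space $L^2L^{4/3}(w^{4/3}dx)$, so they converge weakly in it. The operator $\Pi$ is bounded on that space, hence weakly continuous. Let $p=\Pi(\vu\otimes\vu-\F)$, and let $\M$ be given by (\ref{matrix}) with $\vb=\vu$. We have shown that
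\begin{equation}\label{weakM}
\vb_n\otimes\vu_n\rightharpoonup\vu\otimes\vu,\quad p_n\rightharpoonup p,\quad\M_n\rightharpoonup\M\quad\text{weakly in }L^2L^{4/3}(B).
\end{equation}

\subsection{Proof of Theorem \ref{main}.}

By (\ref{weak})--(\ref{weakM}), $(\vu,p)$ solves $(NS)$ in the sense of distributions. We already have (i) and the weak continuity in (iii). For (ii), H\"older's inequality gives
$$ \|w\,\vu\otimes\vu\|_{6/5}=\|\sqrt w\,\vu\|_{12/5}^2\leq\|\sqrt w\,\vu\|_2^{4/3}\|\sqrt w\,\vu\|_4^{2/3}. $$
The right-hand side is in $L^4(0,T)$, since $\sqrt w\,\vu\in L^\infty L^2\cap L^{8/3}L^4$. So (ii) follows from Lemma \ref{riesz}.

Next, let $\phi\geq0$ be a bounded Lipschitz function supported in $[0,+\infty)\times B$, and let $n\to+\infty$ in (\ref{balance}). The left-hand side is lower semicontinuous under (\ref{weak}). On the right, the term with $\M_n\vu_n$ converges because the spaces in (\ref{strong}) and (\ref{weakM}) are in duality. The other terms converge by Lemma \ref{data}, (\ref{strong}) and (\ref{weak}), as $\F_n=\F$ on $B$ for large $n$. Thus, for every $t>0$,
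\begin{equation}\label{local}\begin{split}
\int|\vu(t)|^2&\phi(t)\,dx+2\int_0^t\!\!\int|\nabla\vu|^2\phi\,dx\,ds\leq\int|\vu_0|^2\phi(0)\,dx\\
&+\int_0^t\!\!\int\big(|\vu|^2\partial_t\phi+\M\vu\cdot\nabla\phi-2\phi\,\F:\nabla\vu\big)\,dx\,ds.
\end{split}\end{equation}
The remaining assertions come from two choices of $\phi$.

First take $\phi\in\mathcal D((0,+\infty)\times\R^3)$ and $t$ large. Then (\ref{local}) says that the distribution $\mu$ defined by the identity in (iv) is non-negative. It is therefore a locally finite measure, which proves (iv).

Then take $\phi=\max(w-\delta,0)$ with $\delta>0$. This function has compact support in $x$, and $\nabla\phi=1_{\{w>\delta\}}\nabla w$. By (i) and Lemma \ref{flux} with $\vb=\vu$, the function $|\M\vu|\,|\nabla w|+2w|\F|\,|\nabla\vu|$ is integrable on $(0,t)\times\R^3$. Letting $\delta\to0$, we get (\ref{local}) for $\phi=w$ by dominated convergence, and this is (\ref{control1}). Bounding its right-hand side by Lemma \ref{flux} gives (\ref{control2}).

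Finally, (\ref{control2}) implies $\limsup_{t\to0}\|\vu(t)\|_\Lw\leq\|\vu_0\|_\Lw$. Since $\vu(t)\rightharpoonup\vu_0$ in the Hilbert space $\Lw$, the convergence is strong. This completes (iii) and the proof of Theorem \ref{main}.
\Endproof

\noindent{\bf Remark :} The proof does not use the behaviour of $w$ under dilations. Let $0<\Phi\leq1$ be any weight tending to $0$ at infinity, such that $\Phi^{-1/2}$ is Lipschitz and the $R_iR_j$ are bounded on $L^2(\Phi\,dx)$ and $L^{4/3}(\Phi^{4/3}dx)$. The splitting in Lemma \ref{riesz} applies to $\min(\epsilon,\sqrt\Phi)$ and to its square, and the other steps are unchanged, with constants depending on $\Phi$. So Theorem \ref{main}, apart from its $L^{6/5}$ assertion, holds for such weights without the dilation hypothesis (H4) of \cite{FL21}.

\end{document}
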